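\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{The Absence of Energy Gaps in a Hard-Core Model of Helium II at Any Nonzero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bosons with a hard core and a short-range interaction of either sign are considered in three dimensions, at an arbitrary nonzero temperature and chemical potential. It is proved that the one-particle spectral function and the dynamic structure factor have weight in every open region of momentum and energy, uniformly in the volume. When a condensate is present, the weight of the slow atoms is also proved to concentrate at the energy of the condensate.
\end{abstract}
\maketitle

\section{Introduction}

Yurin~\cite{Yurin} conjectured that below the $\lambda$-point the zero-momentum orbital of Helium II lies a distance $\Delta(T)$ below the other one-particle levels. He proposed to look for this gap as an absorption edge in a nonuniform electric field. A gap of this kind was later obtained in the Hartree--Fock approximation~\cite{BTY}.

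The known arguments against a gap concern the neighborhood of zero energy. The Hugenholtz--Pines relation~\cite{HP} rests on perturbation theory. The sum rules for the particle operator~\cite{Bog,Wagner,Stringari} contain the integral of the potential, which is infinite for a hard core. Gaplessness has also been derived from Galilean invariance~\cite{Swieca}; see Ref.~\onlinecite{CDZ} for a review of the ground-state problem. At $T>0$, cuts along the whole energy axis are familiar from perturbation theory~\cite{Weldon}, and sharp quasiparticles are known to be incompatible with scattering~\cite{NRT}. Results on the spectrum of the Liouville operator~\cite{tBW} refer to all observables taken together. To my knowledge, none of this shows that the exact spectral function of the particle or density operator in an interacting liquid has weight in a prescribed interval.

The present paper proves that at $T>0$ these two functions have no gap at any energy or momentum. The proof needs neither a condensate nor a small parameter. A second theorem extends the Hugenholtz--Pines conclusion to hard cores, and excludes the conjectured level scheme even when its lines are broadened.

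\section{MODEL OF THE LIQUID AND ITS SPECTRA}

We put $\hbar=k_B=2M=1$, where $M$ is the atomic mass, and take the core diameter as the unit of length. The atoms are spinless bosons in a periodic cube $\Lambda$ of large side $L$ and volume $V$. Distances are measured on the torus. The pair potential is real and radial, with
\begin{equation}
v(r)=+\infty\quad(r<1),\qquad |v(r)|\le Cr^{-3-\gamma}\quad(r\ge1),\qquad\gamma>0. \label{pot}
\end{equation}
An example is the Lennard-Jones potential supplemented by a core, however small in physical units. We fix $T=1/\beta>0$ and a real chemical potential $\mu$. Positive constants $C,c$ may depend on $v,T,\mu$, but never on $L$.

A wave function $\Psi(X)$ depends on a finite set $X$ of $|X|$ positions, and $\int dX=\sum_N(N!)^{-1}\int dx_1\cdots dx_N$. It vanishes unless $X$ is admissible, that is, unless all distances are at least 1. Let $U(X)$ be the sum of the pair potentials. The Hamiltonian $H$, which includes $-\mu N$, is defined by the quadratic form
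\begin{equation}
h(\Psi)=K_\Lambda(\Psi)+\int\big(U(X)-\mu|X|\big)|\Psi|^2dX,\qquad
K_\Omega(\Psi)=\int\sum_{x\in X\cap\Omega}|\nabla_x\Psi|^2dX,
\end{equation}
on such functions with square-integrable gradient. The associated sesquilinear forms, antilinear in the first argument, are denoted by the same letters. The equilibrium state is $\Gamma_0=e^{-\beta H}/\Tr e^{-\beta H}$, with averages $\langle\cdot\rangle$.

Two consequences of the core are used throughout. A ball of radius $r\ge1$ contains at most $Cr^3$ atoms. Also, if $x$ is at distance at least $r\ge1$ from an admissible set $Y$, then
\begin{equation}
\sum_{y\in Y}|v(x-y)|\le C_1r^{-\gamma}. \label{pack}
\end{equation}

Divide $\mathbb R^3$ into equal cubic cells of diameter less than 1. We call a measurable function $f$ a \emph{probe} if $\|f\|_*=\sum_{\rm cells}\sup|f|$ is finite and $f$ is not zero almost everywhere. On $\Lambda$ it is replaced by the sum of its periodic images. The particle and density operators are
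\begin{equation}
(a(f)\Psi)(X)=\int\overline{f(x)}\,\Psi(X\cup x)\,dx,\qquad \rho(f)=\sum_{x\in X}f(x).
\end{equation}
A cell holds at most one atom, so both have norm at most $\|f\|_*$. We write $a_p$ and $\rho_p$ for these operators with the periodic function $V^{-1/2}e^{ipx}$, $p\in(2\pi/L)\mathbb Z^3$. Fourier transforms are $\hat f(p)=\int fe^{-ipx}dx$ and $\hat g(\omega)=\int ge^{-i\omega t}dt$.

Let $\mathcal E_n$ be the eigenvalues of $H$ and $\pi_n$ their Gibbs weights. The spectral measure of an operator $B$ is
\begin{equation}
\sigma_B(d\omega)=\sum_{m,n}\pi_n|B_{mn}|^2\,\delta(\omega-\mathcal E_n+\mathcal E_m)\,d\omega .
\end{equation}
The one-particle spectral function is $(e^{\beta\omega}-1)\sigma_{a_p}$, with energy counted from $\mu$. The total mass of $\sigma_{a_p}$ is the occupation number $N_p$. The measure $\sigma_{\rho_p}$ is the dynamic structure factor with the sign of $\omega$ reversed.

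\begin{theorem}
For every probe $f$ and every nonempty open interval $I\subset\mathbb R$,
\begin{equation}
\liminf_{L\to\infty}\sigma_{a(f)}(I)>0,\qquad\liminf_{L\to\infty}\sigma_{\rho(f)}(I)>0. \label{main}
\end{equation}
Consequently, for every nonempty open set $O\subset\mathbb R^3$,
\begin{equation}
\liminf_{L\to\infty}\frac1V\sum_{p\in O}\sigma_{a_p}(I)>0,\qquad
\liminf_{L\to\infty}\frac1V\sum_{p\in O}\sigma_{\rho_p}(I)>0. \label{mainp}
\end{equation}
\end{theorem}

\begin{theorem}
Let $0<\kappa,\epsilon\le1$ and $L\ge C/\kappa$. Then
\begin{equation}
\frac1V\sum_{|p|\le\kappa}\sigma_{a_p}(|\omega|>\epsilon)\le C\kappa^2\epsilon^{-4/3}. \label{high}
\end{equation}
If in addition $N_0\ge n_0V$ with $n_0>0$, and $\kappa\le cn_0$, then
\begin{equation}
\frac{\sum_{0<|p|\le\kappa}\sigma_{a_p}(|\omega|>\epsilon)}{\sum_{0<|p|\le\kappa}\sigma_{a_p}(\mathbb R)}\le\frac{C\kappa}{n_0^2\,\epsilon^{4/3}}. \label{frac}
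\end{equation}
\end{theorem}

The scheme of Ref.~\onlinecite{Yurin} places the lines with $p=0$ and $p\to0$ a distance $\Delta$ apart, with nothing in between. Theorem 1 fills every such interval. Theorem 2 locates the lines themselves. Taking $\kappa=C/L$ in Eq.~(\ref{high}) puts the condensate line at $\omega=0$ as $L\to\infty$. By Eq.~(\ref{frac}), almost all the weight of the atoms with $0<|p|\le\kappa$ lies in $|\omega|\lesssim\kappa^{3/4}$. Hence $\Delta=0$.

In the proposed experiment a localized field $E(x)\cos\Omega t$ acts on atoms of polarizability $\alpha$. The oscillating part of the perturbation is $\rho(f)\cos2\Omega t$, with $f=-\alpha E^2/4$. In linear response the absorbed power is proportional to $\omega(e^{\beta\omega}-1)\sigma_{\rho(f)}$ at $\omega=2\Omega$. By Theorem 1 there is no frequency band in which the liquid is transparent, whatever the shape of the probe.

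\section{EVOLUTION OF AN EMPTY CAVITY}

At $T>0$ the liquid contains, with small probability, a large cavity holding only one or two atoms. We show that these atoms move as in vacuum for a long time. The use of rare regions to fill a spectrum goes back to Lifshitz~\cite{Lifshitz}, and the control of dynamics by relative entropy to Yau~\cite{Yau}. Lemma 1 uses localization in Fock space~\cite{DG,Lewin}, and Lemma 2 the gauge transformation from Bloch's theorem on currents~\cite{Bohm}.

Let $R\ge3$ and $L>20R$, and let $\mathcal B_r$ be the ball of radius $r$ about the origin. Constants do not depend on $R$ or on the time. Choose a smooth potential $0\le W(x)\le W_0$, equal to $W_0$ in $\mathcal B_{5R}$ and to zero outside $\mathcal B_{6R}$, with
\begin{equation}
W_0=|\mu|+C_1+1+2T\ln R,\qquad|\nabla W|\le CW_0/R.
\end{equation}
The operator $\sum_{x\in X}W(x)$ is also denoted by $W$. Let $\Gamma_W$ and $F_W$ be the Gibbs state and free energy of $H+W$. All density matrices $\Gamma$ below have finite kinetic energy, and hence finite entropy $S(\Gamma)$. By the Gibbs variational principle,
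\begin{equation}
\Phi(\Gamma)=\Tr\Gamma(H+W)-TS(\Gamma)-F_W\ge0,\qquad\Phi(\Gamma_W)=0. \label{Phi}
\end{equation}
The same principle for the ideal gas in a Dirichlet or periodic cube of side $\ell\ge1$ gives, for $\nu\ge1$,
\begin{equation}
\Tr\Gamma\big(\tfrac12K+\nu N\big)-TS(\Gamma)\ge T\sum_p\ln\big(1-e^{-\beta(p^2/2+\nu)}\big)\ge-C\ell^3e^{-\beta\nu}, \label{ideal}
\end{equation}
where $K$ is the total kinetic energy.

\begin{lemma}
For every state $\Gamma$ there is a state $\Gamma^{\rm out}$ with no atoms in $\mathcal B_{4R}$ such that
\begin{equation}
\Phi(\Gamma^{\rm out})+\tfrac12\Tr\Gamma K_{\mathcal B_{4R}}\le\Phi(\Gamma)+CR. \label{loc}
\end{equation}
\end{lemma}

\emph{Proof.} Take smooth real functions with $\chi^2+\eta^2=1$, where $\chi=1$ in $\mathcal B_{4R}$, $\chi=0$ outside $\mathcal B_{5R}$, and both gradients are at most $C/R$. The map
\[
(J\Psi)(X,Y)=\prod_{x\in X}\chi(x)\prod_{y\in Y}\eta(y)\,\Psi(X\cup Y)
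\]
is an isometry into the tensor product of two copies of the Hilbert space. Let $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$ be the marginals of $J\Gamma J^\dagger$. Subadditivity gives $S(\Gamma)\le S(\Gamma^{\rm in})+S(\Gamma^{\rm out})$.

The averages of $N$ and $W$ split exactly between the marginals. The sum of their kinetic energies exceeds that of $\Gamma$ by the average of $\sum_x(|\nabla\chi|^2+|\nabla\eta|^2)$, which is at most $CR^3R^{-2}$. By Eq.~(\ref{pack}), $U(X\cup Y)\ge U(Y)-C_1|X|$. Since $W=W_0$ on the support of $\chi$,
\[
\Phi(\Gamma)\ge\Phi(\Gamma^{\rm out})+\Tr\Gamma^{\rm in}(K+\nu N)-TS(\Gamma^{\rm in})-CR,\qquad\nu=1+2T\ln R.
\]
Apply Eq.~(\ref{ideal}) with $\ell=10R$; its right side is at least $-CR$. This uses half of the kinetic energy of $\Gamma^{\rm in}$. The other half is at least $\frac12\Tr\Gamma K_{\mathcal B_{4R}}$, because $\chi=1$ in that ball. $\square$

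\begin{lemma}
The states $\Gamma_t=e^{-iHt}\Gamma e^{iHt}$ satisfy
\begin{equation}
\Phi(\Gamma_t)^{1/2}\le\Phi(\Gamma)^{1/2}+CW_0R^{1/2}|t|. \label{heat}
\end{equation}
\end{lemma}

\emph{Proof.} Energy and entropy are conserved, so $\dot\Phi=\frac d{dt}\Tr\Gamma_tW$. For a pure state the continuity equation and a direct expansion give
\[
\frac d{dt}(\Psi,W\Psi)=2\,{\rm Im}\int\overline\Psi\sum_x\nabla W(x)\cdot\nabla_x\Psi\,dX=:j(\Psi),
\]
\[
h(e^{i\lambda W}\Psi)=h(\Psi)+\lambda j(\Psi)+\lambda^2\int\sum_x|\nabla W(x)|^2|\Psi|^2dX.
\]
On admissible configurations $\sum_x|\nabla W|^2\le CW_0^2R$. The unitary operator $e^{i\lambda W}$ changes neither the entropy nor the average of $W$. Equation~(\ref{Phi}) therefore gives, for every real $\lambda$,
\[
0\le\Phi(e^{i\lambda W}\Gamma_te^{-i\lambda W})\le\Phi(\Gamma_t)+\lambda\dot\Phi+C\lambda^2W_0^2R.
\]
Thus $\dot\Phi^2\le4CW_0^2R\,\Phi$, and integration yields Eq.~(\ref{heat}). $\square$

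Let $H_\infty$ be the Hamiltonian for at most two atoms in $\mathbb R^3$, again including $-\mu N$. Fix a unit vector $\varphi$ in its domain, which need not have a definite particle number, and put $\varphi_t=e^{-iH_\infty t}\varphi$. Until the end of Section IV, constants may depend on $\varphi$.

\begin{lemma}
For all large $R$ and all $L>20R$ there is a state $\Gamma^R$ whose relative entropy obeys
\begin{equation}
S(\Gamma^R\|\Gamma_0)\le CR^3\ln R, \label{rel}
\end{equation}
and such that, for every $t$, every probe $f$, and $B=a(f)$ or $\rho(f)$,
\begin{equation}
\lim_{R\to\infty}\ \sup_{L>20R}\big|\Tr\Gamma^Re^{iHt}Be^{-iHt}-(\varphi_t,B\varphi_t)\big|=0. \label{track}
\end{equation}
\end{lemma}

\emph{Proof.} Take a smooth function $0\le\zeta\le1$, equal to 1 near the origin and supported in the open unit ball. Put $\xi_t(X)=\varphi_t(X)\prod_{x\in X}\zeta(x/R)$. For each $t$, $\xi_t\to\varphi_t$ as $R\to\infty$. The kinetic energy of $\varphi_t$ is bounded by energy conservation. Commuting $H_\infty$ with the cutoff therefore gives
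\begin{equation}
\|\dot\xi_t+iH_\infty\xi_t\|\le C/R. \label{res}
\end{equation}

Write each configuration as $X\cup Y$, with $X$ inside $\mathcal B_R$ and $Y$ outside. In the corresponding factorization of Fock space define
\[
\Gamma^R=\|\xi_0\|^{-2}|\xi_0\rangle\langle\xi_0|\otimes\Gamma_W^{\rm out}.
\]
This state is supported on admissible configurations. Lemma 1 gives $\Phi(\Gamma_W^{\rm out})\le CR$. The added atoms leave the entropy unchanged and add at most $C+2W_0$ to the energy. Hence $\Phi(\Gamma^R)\le CR$. Let $F_0$ be the free energy of $H$. Since $0\le W\le CW_0R^3$ as an operator,
\[
TS(\Gamma^R\|\Gamma_0)\le\Phi(\Gamma^R)+F_W-F_0\le CR+CW_0R^3,
\]
which proves Eq.~(\ref{rel}). Let $\Gamma_t$ be the evolution of $\Gamma^R$ under $H$. Lemmas 1 and 2 give
\begin{equation}
\Tr\Gamma_tK_{\mathcal B_{4R}}\le C(1+t^2)R\ln^2R. \label{kin}
\end{equation}
What matters below is that this grows more slowly than $R^2$.

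Let $\theta(Y)$ depend on the distance $d$ from the origin to $Y$. It equals 0 for $d\le2R$, equals 1 for $d\ge3R$ or empty $Y$, and is linear in between. Put $P_t=|\xi_t\rangle\langle\xi_t|\otimes\theta^2$, so that
\[
(P_t\Psi)(X\cup Y)=\xi_t(X)\theta(Y)^2\psi(Y),\qquad\psi(Y)=\int\overline{\xi_t(X)}\,\Psi(X\cup Y)\,dX.
\]
The function $P_t\Psi$ vanishes on inadmissible configurations and whenever an atom is near the sphere $|x|=R$. Thus $P_t$ is bounded on the domain of $h$, uniformly in $t$. For a normalized solution $\Psi$ of the Schr\"odinger equation,
\[
\frac d{dt}(\Psi,P_t\Psi)=-2\,{\rm Im}\,h(\Psi,P_t\Psi)+2\,{\rm Re}\,(\Psi,\dot\xi_t\otimes\theta^2\psi).
\]
This holds on the domain of $H$, and by approximation on that of $h$. We split $h$ into three parts.

(i) The terms involving only $X$ give $(\Psi,H_\infty\xi_t\otimes\theta^2\psi)$ after integration by parts. There is no term from the sphere, since $\xi_t$ vanishes near it. Together with the $\dot\xi_t$ term they contribute at most $C/R$, by Eq.~(\ref{res}).

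(ii) The terms involving only $Y$ have imaginary part
\[
{\rm Im}\int2\theta\psi\sum_{y\in Y}\nabla_y\theta\cdot\nabla_y\overline\psi\,dY.
\]
Almost everywhere, $\nabla_y\theta$ is nonzero for at most one atom. That atom lies in $\mathcal B_{3R}$, and $|\nabla_y\theta|=1/R$. By the Cauchy--Schwarz inequality, the expression has modulus at most $2R^{-1}K_{\mathcal B_{4R}}(\Psi)^{1/2}$.

(iii) On the support of $P_t\Psi$, the set $X$ has at most two atoms and is at distance at least $R$ from $Y$. Their interaction contributes at most $CR^{-\gamma}$, by Eq.~(\ref{pack}).

Averaging over the pure components of $\Gamma_t$ and using Eq.~(\ref{kin}), we obtain
\[
\Big|\frac d{dt}\Tr\Gamma_tP_t\Big|\le C\big[R^{-\gamma}+(1+|t|)R^{-1/2}\ln R\big].
\]
Initially $\Tr\Gamma^RP_0=\|\xi_0\|^2\to1$. Hence $\Tr\Gamma_tP_t\to1$ for each $t$, uniformly in $L$. Since $P_t\le|\xi_t\rangle\langle\xi_t|\otimes1$ and $\|\xi_t\|\le1$, the reduced density matrix of $\Gamma_t$ in $\mathcal B_R$ tends to $|\varphi_t\rangle\langle\varphi_t|$ in trace norm.

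Finally, replacing $f$ by its restriction to $\mathcal B_R$ changes $B$ by an operator whose norm tends to zero, uniformly in $L$. The restricted operator acts only in $\mathcal B_R$ and has norm at most $\|f\|_*$. This proves Eq.~(\ref{track}). $\square$

\section{SPECTRUM AT ARBITRARY ENERGIES}

Given the interval $I$, choose a Schwartz function $g\ne0$ with $\hat g$ supported in $I$ and $|\hat g|\le1$. Define
\[
B_g=\int g(t)e^{iHt}Be^{-iHt}dt,
\]
and define $B_g^\infty$ in the same way with $H_\infty$. Since $(B_g)_{mn}=\hat g(\mathcal E_n-\mathcal E_m)B_{mn}$,
\begin{equation}
\sigma_B(I)\ge\langle B_g^\dagger B_g\rangle. \label{filter}
\end{equation}

\begin{lemma}
For $B=a(f)$ and for $B=\rho(f)$, the operator $B_g^\infty$ is nonzero.
\end{lemma}

\emph{Proof.} Both $\hat f$ and $\hat g$ are continuous. Choose $k_0\ne0$ with $\hat f(k_0)\ne0$, and $\omega_0\ne k_0^2-\mu$ with $\hat g(\omega_0)\ne0$.

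For $B=\rho(f)$ one atom suffices. The kernel of $B_g^\infty$ between momenta $p$ and $p+k$ is proportional to $\hat f(k)\hat g(-2p\cdot k-k^2)$. It is continuous, and it is nonzero at $k=k_0$ for a suitable $p$.

For $B=a(f)$ we remove one atom from a colliding pair. For $s\ge1$ let $u_s$ solve
\[
-u_s''+\tfrac12vu_s=s^2u_s\quad(r>1),\qquad u_s(1)=0,\quad u_s'(1)=s.
\]
Equivalently,
\[
u_s(r)=\sin s(r-1)+\frac1{2s}\int_1^r\sin s(r-r')\,v(r')u_s(r')\,dr'.
\]
Gronwall's inequality gives $|u_s|\le C$, and then $|u_s'|\le Cs$. For a smooth function $b$ with compact support in $s>1$, put
\[
w_t(r)=\int b(s)e^{-2is^2t}u_s(r)\,ds\quad(r\ge1),\qquad w_t(r)=0\quad(r<1).
\]
For an integrable potential on the half-line, the spectral measure of the eigenfunction expansion has a continuous positive density at positive energies~\cite{Teschl}. Hence $w_t$ is square integrable, and $w_t(r)/r$ is the evolution of $w_0(r)/r$ under the relative Hamiltonian $-2\nabla^2+v$.

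For $q>0$ outside the support of $b$, the sine transform of $w_t$ is
\begin{equation}
\int_1^\infty w_t(r)\sin qr\,dr=\int\frac{b(s)e^{-2is^2t}\tau(s,q)}{s^2-q^2}\,ds,\qquad
\tau(s,q)=s\sin q+\frac12\int_1^\infty vu_s\sin qr\,dr. \label{sine}
\end{equation}
To check this, take a smooth test function $\phi(q)$ with compact support disjoint from that of $b$. The function $z(r)=\int\phi(q)(s^2-q^2)^{-1}\sin qr\,dq$ decreases rapidly, and $z''+s^2z=\int\phi(q)\sin qr\,dq$. Two integrations by parts give
\[
\int_1^\infty u_s(z''+s^2z)\,dr=sz(1)+\frac12\int_1^\infty vu_sz\,dr.
\]
Integration against $b(s)e^{-2is^2t}$ yields Eq.~(\ref{sine}).

Let $\varphi^{(1)}$ be a one-atom state and let
\[
\varphi^{(2)}(x,y)=\varphi^{\rm cm}\Big(\frac{x+y}2\Big)\frac{w_0(|x-y|)}{|x-y|}.
\]
Denote by $k$ the momentum of the removed atom and by $p$ that of the remaining one, and put $q=|k-p|/2$. The energy removed is
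\[
\tfrac12(k+p)^2+2s^2-p^2-\mu=k^2-\mu+2(s^2-q^2).
\]
Provided the supports keep $q$ away from $s$, Eq.~(\ref{sine}) shows that $(\varphi^{(1)},B_g^\infty\varphi^{(2)})$ is a nonzero constant times
\begin{equation}
\int dk\,dp\,ds\ \overline{\hat\varphi^{(1)}(p)}\,\hat\varphi^{\rm cm}(k+p)\,b(s)
\left[\overline{\hat f(k)}\ \hat g\big(k^2-\mu+2(s^2-q^2)\big)\frac{\tau(s,q)}{q(s^2-q^2)}\right]. \label{elem}
\end{equation}
Take $q_0=\pi/2+2\pi l$ with a large integer $l$. Define $s_0>1$ by $2(s_0^2-q_0^2)=\omega_0-k_0^2+\mu$, and choose $p_0$ with $|k_0-p_0|=2q_0$. Then $s_0\ne q_0$, and $\tau(s_0,q_0)\ge s_0-C>0$. The square bracket is therefore continuous and nonzero at $(k_0,p_0,s_0)$. Choose $\hat\varphi^{(1)}$, $\hat\varphi^{\rm cm}$ and $b$ to be nonnegative bumps about $p_0$, $k_0+p_0$ and $s_0$. If they are narrow enough, the integral (\ref{elem}) is nonzero. $\square$

\emph{Proof of Theorem 1.} By Lemma 4, polarization and density, there is a unit vector $\varphi$ in the domain of $H_\infty$ with $d_0=|(\varphi,B_g^\infty\varphi)|>0$. By Eq.~(\ref{track}) and dominated convergence in $t$, we can fix $R$ so that
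\[
|\Tr\Gamma^RB_g|\ge d_0/2\qquad\text{for all }L>20R.
\]
Put $m_0=\|f\|_*\int|g|\,dt$ and $Q=B_g^\dagger B_g/m_0^2$. Then $0\le Q\le1$, and $Q_R=\Tr\Gamma^RQ\ge d_0^2/4m_0^2$.

Relative entropy does not increase under a measurement~\cite{Lindblad}. For the measurement $(Q,1-Q)$ this gives
\[
S(\Gamma^R\|\Gamma_0)\ge Q_R\ln\frac{Q_R}{\langle Q\rangle}+(1-Q_R)\ln\frac{1-Q_R}{1-\langle Q\rangle}\ge Q_R\ln\frac1{\langle Q\rangle}-\ln2.
\]
Together with Eqs.~(\ref{rel}) and (\ref{filter}), this yields
\begin{equation}
\sigma_B(I)\ge m_0^2\exp\Big[-\frac{4m_0^2}{d_0^2}\big(CR^3\ln R+\ln2\big)\Big],\qquad L>20R. \label{final}
\end{equation}
The right side is independent of $L$, which proves Eq.~(\ref{main}).

For a Schwartz probe, translation invariance gives $\sigma_{a(f)}=V^{-1}\sum_p|\hat f(p)|^2\sigma_{a_p}$, and likewise for $\rho$. Choosing $\hat f$ supported in $O$ with $|\hat f|\le1$ proves Eq.~(\ref{mainp}). $\square$

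\section{SPECTRUM AT SMALL MOMENTA}

To prove Theorem 2 we apply the sum-rule method~\cite{Bog,Wagner} to a particle operator modified by a correlation factor of Jastrow type~\cite{Jastrow}. For $0<\delta\le1$ put
\[
G(x,X)=\min\{1,\ \delta^{-1}({\rm dist}(x,X)-1)_+\},\qquad
(\tilde a(f)\Psi)(X)=\int\overline{f(x)}\,G(x,X)\Psi(X\cup x)\,dx,
\]
and define $\tilde a_p$ as before. The adjoint is
\[
(\tilde a(f)^\dagger\Psi)(X)=\sum_{x\in X}f(x)G(x,X\setminus x)\Psi(X\setminus x).
\]
For smooth $f$ both operators preserve the domain of $h$, because $G$ vanishes continuously at the core.

We shall use the bound $\langle K\rangle\le CV$. It follows from $F_0\le0$, from $U-(\mu+1)N\ge-CV$, and from Eq.~(\ref{ideal}) with $\ell=L$ and $\nu=1$.

For operators that, together with their adjoints, are bounded on the domain of $h$, define
\begin{align}
D(A,B)&=\sum_{m,n}(\pi_n-\pi_m)(\mathcal E_m-\mathcal E_n)\overline{A_{mn}}B_{mn}\nonumber\\
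&=\sum_n\pi_n\big[h(A\Psi_n,B\Psi_n)-h(B^\dagger A\Psi_n,\Psi_n)-h(\Psi_n,BA^\dagger\Psi_n)+h(B^\dagger\Psi_n,A^\dagger\Psi_n)\big], \label{D}
\end{align}
where $\Psi_n$ are the eigenfunctions of $H$. This is the average of $[A^\dagger,[H,B]]$. It is a positive semidefinite form, and $D(B,B)=\int\omega(e^{\beta\omega}-1)\sigma_B(d\omega)$.

\begin{lemma}
With $C$ independent of $\delta$,
\begin{equation}
\sum_p\big\langle(a_p-\tilde a_p)^\dagger(a_p-\tilde a_p)\big\rangle\le C\delta^2V,\qquad
D(\tilde a_p,\tilde a_p)\le C/\delta\quad(|p|\le1). \label{dress}
\end{equation}
\end{lemma}

\emph{Proof.} By Parseval's identity, the first sum is at most the mean number of ordered pairs $(x,y)$ of atoms with $|x-y|<1+\delta$. Fix all atoms except $x$. The wave function vanishes for $|x-y|<1$, so the Poincar\'e inequality along the radius gives
\[
\int_{|x-y|<1+\delta}|\Psi|^2dx\le C\delta^2\int_{|x-y|<1+\delta}|\nabla_x\Psi|^2dx.
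\]
Each atom has a bounded number of such neighbors. Summing over pairs gives $C\delta^2\langle K\rangle\le C\delta^2V$.

For the second bound, use a smooth partition of unity to write $e^{ipx}=\sum_zf_z(x)$. Here $z$ runs over a cubic lattice of $O(V)$ points. The support of $f_z$ contains $z$ and has diameter less than 1, and $|f_z|+|\nabla f_z|\le C$. Put $A_z=\tilde a(f_z)$, so that $\tilde a_p=V^{-1/2}\sum_zA_z$ and $\|A_z\|\le C$. This operator involves only the atoms in the ball $\Omega_z$ of radius 4 about $z$.

The gradient of $G$ in all its variables has square at most $2\delta^{-2}$. For admissible $X$, it is nonzero on a set of $x\in\operatorname{supp}f_z$ of volume at most $C\delta$. Moreover, $\operatorname{supp}f_z$ holds at most one atom. The product rule and the Cauchy--Schwarz inequality in $x$ thus give
\begin{equation}
K_{\Omega_z}(A_z\Psi)+K_{\Omega_z}(A_z^\dagger\Psi)\le CK_{\Omega_z}(\Psi)+C\delta^{-1}\|\Psi\|^2. \label{locform}
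\end{equation}

A part of $h$ contributes nothing to Eq.~(\ref{D}) if it commutes with $B$. The same is true if it commutes with $A$ and $[A^\dagger,B]=0$. In both cases the four terms cancel in pairs.

For $A=B=A_z$, the part $K_{\Lambda\setminus\Omega_z}$ commutes with $B$. The commutator $[U-\mu N,A_z]$ has bounded norm, by Eq.~(\ref{pack}). Applying Eq.~(\ref{locform}) at most twice to each remaining term, we obtain
\[
D(A_z,A_z)\le C\big(\delta^{-1}+\langle K_{\Omega_z}\rangle\big).
\]
By positivity of $D$, the terms with $|z-z'|\le8$ therefore satisfy
\[
\sum_{|z-z'|\le8}|D(A_z,A_{z'})|\le C\sum_zD(A_z,A_z)\le CV/\delta .
\]

For $|z-z'|>8$ the balls are disjoint and $[A_z^\dagger,A_{z'}]=0$. The parts $K_{\Omega_z}$ and $\mu N$ contribute nothing: the former commutes with $A_{z'}$, and $[N,A_{z'}]=-A_{z'}$. The part $K_{\Lambda\setminus\Omega_z}$ commutes with $A_z$, so it also drops out. The operator $[A_z^\dagger,[U,A_{z'}]]$ removes an atom at $x'$ and adds one at $x$. Its kernel is that of $A_z^\dagger A_{z'}$ multiplied by
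\[
U(X)-U(X\cup x')-U(X\cup x)+U(X\cup x\cup x')=v(x-x').
\]
Its norm is at most $C|z-z'|^{-3-\gamma}$, and these terms sum to at most $CV$. Division by $V$ proves the second bound. $\square$

\emph{Proof of Theorem 2.} For $|\omega|>\epsilon$ we have $\omega(e^{\beta\omega}-1)\ge c\epsilon^2$. Also $\sigma_{a_p}\le2\sigma_{\tilde a_p}+2\sigma_{a_p-\tilde a_p}$. There are at most $C\kappa^3V$ momenta with $|p|\le\kappa$, so Lemma 5 gives
\[
\frac1V\sum_{|p|\le\kappa}\sigma_{a_p}(|\omega|>\epsilon)\le C\Big(\frac{\kappa^3}{\delta\epsilon^2}+\delta^2\Big).
\]
The choice $\delta=\kappa\epsilon^{-2/3}$ proves Eq.~(\ref{high}) when this number is at most 1. Otherwise Eq.~(\ref{high}) follows from $\sum_pN_p\le CV$.

The denominator in Eq.~(\ref{frac}) is estimated by Bogoliubov's well-known argument~\cite{Bog,Wagner}. His inequality reads
\[
|\langle[A,B]\rangle|^2\le\tfrac12\beta\langle AA^\dagger+A^\dagger A\rangle\,D(B,B).
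\]
For $p\ne0$ take $B=\sum_xe^{ipx}$. Let $A$ be the operator $a_0^\dagger a_p$ of the unconstrained Fock space, compressed to admissible configurations. The compression commutes with $B$ and cannot increase a norm. Since $N\le CV$,
\[
\langle[A,B]\rangle=N_0-N_p,\qquad D(B,B)=2p^2\langle N\rangle,\qquad\langle AA^\dagger+A^\dagger A\rangle\le CV(N_p+1).
\]
If $N_p\le N_0/2$, it follows that $N_p+1\ge cn_0^2/p^2$. If $N_p>N_0/2$, the same bound holds because $|p|\ge2\pi/L$ and $n_0\le C$. For $\kappa\le cn_0$, with a sufficiently small $c$, and $L\ge C/\kappa$, we conclude that
\[
\sum_{0<|p|\le\kappa}N_p\ge cn_0^2\kappa V.
\]
Dividing Eq.~(\ref{high}) by this bound proves Eq.~(\ref{frac}). $\square$

\section{CONCLUSION}

For every interaction of the form (\ref{pot}) and every $T>0$, the one-particle and density spectra fill the whole momentum--energy space. This holds on both sides of any phase transition. In a condensed phase, the condensate and the slowest thermal atoms have the same limiting energy. Within this class of models the conjectured ``superfluidity gap'' does not exist, and the proposed experiment has no threshold below which absorption vanishes.

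The lower bound (\ref{final}) is extremely small and is not uniform as $T\to0$. It is therefore consistent with the roton minimum, and it does not forbid peaks or steps on top of the continuum. Likewise, Eq.~(\ref{frac}) allows additional bands at finite energy that carry a vanishing fraction of the weight. Condensation is a hypothesis in that inequality. Its exponent $3/4$ is presumably not optimal, since phonons suggest the value 1.

\end{document}
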